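# AREA MINIMIZING LAGRANGIAN SURFACES: A SHORT SOLUTION OF THE MAPPING PROBLEM

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper gives a short proof of the main theorem of Schoen and Wolfson [SW, Theorem 8.1]. We show that the lagrangian homology of a closed symplectic 4-manifold, with any compatible metric, is generated by area minimizing lagrangian maps which are smooth branched immersions outside a finite set of conical points (Theorem 7.2). Each conical point has Maslov index $1$ or $-1$, the indices add up to the first Chern number, and the mean curvature satisfies a first order elliptic system.

The regularity theory of [SW] rests on a monotonicity formula whose hamiltonian is found by solving a wave equation and estimating Bessel functions. Rivière [R] obtained a simpler formula for smooth surfaces from the argument of the function $w$ defined below. Pigati and Rivière [PR] extended it to varifolds, and proved regularity for critical points which need not minimize. Orriols [O] proved partial regularity for minimizing legendrian currents without a monotonicity formula. We treat only minimizing maps.

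Our starting point is an identity. Let $u$ be a conformal lagrangian map into $\mathbb C^2$, and define $w$ by $dw=\sum\bar u_j\,du_j$ and $\operatorname{Re}w=|u|^2/2$. For $\lambda>0$ the field $X=u/(\bar w+\lambda)$ is a nonsingular lagrangian variation, and

$$\nabla u\cdot\nabla X=2|\nabla\arg(w+\lambda)|^2+\frac{\lambda\,|\nabla u|^2}{|w+\lambda|^2}.\tag{1.1}$$

Both terms are nonnegative. The second gives an upper area bound, and the first forces tangent maps to have conical image. We need neither a density nor a lower density bound.

The other parts of the proof also become shorter.

- The three circle theorem shows that tangent maps are homogeneous (Proposition 6.3). No counting of sheets is needed.
- Near a plane we prove decay only for the tilt (Lemma 4.1). This removes the covering argument which controls the parametrization in [SW].
- One explicit test field excludes all unstable cones, multiple covers included (Proposition 6.2). The second variation formula for area is not used.
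- For existence we minimize first the genus and then the area, among maps whose class lies outside a given subgroup (Theorem 5.2). Bubbling and degeneration cannot occur, and no constraint on periods is imposed.

From [SW] we take the use of contact variations and of $\log w$, the collar construction, logarithmic cutoffs, the biharmonic linearization, the list of cones and the bootstrap at branch points. Each of these is proved here, and no result of [SW], [R], [PR] or [O] is assumed. The use of Gehring's lemma follows Lytchak and Wenger [LW]. The quadratic form in Section 6 is a version of one used by Gaia, Orriols and Rivière [GOR], and by Gaia, Li and Orriols [GLO] in their proof that the stable cones minimize among discs. Three circle arguments are a familiar tool for tangent cones (compare [Si]). Minimization outside a subgroup was used for spheres by Meeks and Yau [MY], and the control of the conformal structure goes back to [SY] and [SaU].

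Two comments on the statement are needed. First, as in [SW], the competitors are maps of the same surface. Our comparison classes contain those of [SW, Theorem 5.21]. Second, when the indices are normalized to be $\pm1$, the factor two in the Chern class formula of [SW] has to be omitted. This is explained after Theorem 7.2.

## 2. Preliminaries

Throughout, $N$ is a closed connected 4-manifold with symplectic form $\omega$, almost complex structure $J$ and metric $g=\omega(\cdot,J\cdot)$. A $W^{1,2}$ map $u$ of a surface is *lagrangian* if $u^*\omega=0$ almost everywhere. Its area and energy satisfy $A\le E=\frac12\int|\nabla u|_g^2$, with equality exactly when $u$ is weakly conformal.

On $\mathbb C^2$ we write

$$\langle a,b\rangle=\sum a_j\bar b_j,\qquad a\cdot b=\operatorname{Re}\langle a,b\rangle,\qquad \omega(a,b)=ia\cdot b=\operatorname{Im}\langle b,a\rangle .$$

The form $\eta=\operatorname{Im}\langle dz,z\rangle$ satisfies $d\eta=2\omega$. The *period* of a closed curve is the integral of $\eta$ over it.

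The following inequality is due to Gromov [Gr] and Allcock [Al]. We include a proof by Allcock's method of explicit homotopies.

**Lemma 2.1.** *A closed $W^{1,2}$ curve $\gamma$ in $\mathbb C^2$ with length $L$ and period zero extends to a continuous lagrangian $W^{1,2}$ map of the disc with area at most $CL^2$ and diameter at most $CL$.*

*Proof.* Linear interpolation between the given parameter and the constant speed parameter gives a $W^{1,2}$ annulus of zero area. After translating and scaling, we may therefore assume that $\gamma=(\gamma_1,\gamma_2)$ has unit speed on $[0,1]$ and $\gamma(0)=0$. We contract it by three lagrangian homotopies with bounded Lipschitz constants.

First reparametrize $\gamma_1$ and $\gamma_2$ independently, interpolating linearly from $s$ to $\min(2s,1)$ and to $\max(2s-1,0)$ respectively. Each component has rank at most one, so this homotopy is lagrangian. The new curve is $(\gamma_1,0)$ followed by $(0,\gamma_2)$.

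Next move the second half through the curves $(\gamma_2\sin t,\gamma_2\cos t)$, $0\le t\le\pi/2$. The contributions of the two components to $\omega$ cancel. We reach a curve $(c,0)$ of period zero, so $a(s)=\int_0^s\omega(c,c')$ is periodic.

Finally set

$$F(s,t)=\big((1-t^2)c(s),\ t+2it(1-t^2)a(s)\big),\qquad 0\le t\le1 .$$

Then $\omega(F_t,F_s)=-2t(1-t^2)a'+2t(1-t^2)a'=0$. This homotopy joins $(c,0)$ to a constant. □

**Lemma 2.2.** *Let $\gamma_k,\gamma$ be closed $W^{1,2}$ curves of bounded length, with $\gamma_k^*\eta=d\varphi_k$ and $\gamma^*\eta=d\varphi$ on $S^1$. If $(\gamma_k,\varphi_k)\to(\gamma,\varphi)$ uniformly, then $\gamma$ is joined to $\gamma_k$ by uniformly bounded, continuous lagrangian $W^{1,2}$ annuli whose areas tend to zero.*

*Proof.* Divide $S^1$ into $n$ arcs on which both curves have length at most $C/n$. At each division point join $\gamma$ to $\gamma_k$ by a segment followed by a small circle, so that $\eta$ has integral $\varphi_k-\varphi$ along the path. These paths have length at most $\epsilon_k$, where $\epsilon_k\to0$. The $n$ quadrilaterals have period zero, and Lemma 2.1 fills them with total area at most $Cn(1/n+\epsilon_k)^2$. Take $n$ comparable to $1/\epsilon_k$. □

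Let $O\subset\mathbb C^2$ be convex and open, with a smooth metric $g$ compatible with $\omega$. Let $V$ be a Riemann surface, possibly disconnected. A continuous lagrangian map $u\in W^{1,2}_{loc}(V,O)$ is *minimizing* if $A(u,U)\le A(v,U)$ whenever $U\Subset V$ and $v$ is another such map which equals $u$ outside $U$. A weakly conformal minimizing map also minimizes energy among these competitors.

We call $u$ a *proper minimizer* if it is minimizing, weakly conformal, proper and nonconstant on each component, and if $u^*\eta$ is exact on $V$. Section 5 will show that our global minimizers have this form over small Darboux balls.

Until the end of Section 4, $u$ is a proper minimizer and $K$ is a closed disc in a conformal chart of $V$. The constants $C$, $c$ and the small radius $r_0$ may depend on $u$ and $K$.

**Proposition 2.3.** *For every small disc $D$ centered near $K$ on whose boundary $u$ is of class $W^{1,2}$,*

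$$A(u,D)\le C\,L(u|_{\partial D})^2.\tag{2.1}$$

*Any weakly conformal $W^{1,2}$ map with this property satisfies, for some $p_0>2$,*

$$r^{1-2/p_0}\|\nabla u\|_{L^{p_0}(D_r(t))}\le C\|\nabla u\|_{L^2(D_{2r}(t))}\qquad(t\in K,\ r<r_0).\tag{2.2}$$

*Proof.* The boundary curve has period zero by Stokes' theorem. If it is short, its filling from Lemma 2.1 is a competitor. Otherwise (2.1) is trivial.

Now take square roots in (2.1), and average over radii between $r$ and $2r$. This gives

$$\Big(r^{-2}\int_{D_r}|\nabla u|^2\Big)^{1/2}\le Cr^{-2}\int_{D_{2r}}|\nabla u|.$$

Gehring's lemma [Gi, Chapter V] states that such an inequality on all small discs implies (2.2). □

## 3. The First Variation

Given $t_0\in K$, choose affine symplectic coordinates in which $u(t_0)=0$ and $g(0)$ is euclidean. These *normalized coordinates* are unique up to $U(2)$, and are uniformly equivalent to the original ones. The form $u^*\eta$ is still exact. Hence there is a function $w=s+i\varphi$ on $V$, the *potential*, with

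$$dw=\langle du,u\rangle,\qquad s=\tfrac12|u|^2,\qquad w(t_0)=0 .$$

It is continuous by (2.2).

Let $X$ be the velocity of a compactly supported lagrangian deformation of $u$, and let $\Lambda$ bound the first derivatives of $g$. The first variation of energy vanishes, so

$$\Big|\int\nabla u\cdot\nabla X\Big|\le C\Lambda\int\big(|u||\nabla u||\nabla X|+|X||\nabla u|^2\big).\tag{3.1}$$

**Lemma 3.1.** *Let $h(s,\varphi)$ be smooth and real, and put $f=h_\varphi+ih_s$. Then $X=\overline{f(w)}\,u$ is the velocity of a lagrangian deformation, which fixes $u(t)$ if $h$ vanishes near $w(t)$. Moreover*

$$\nabla u\cdot\nabla X=\operatorname{Re}\Big(f(w)|\nabla u|^2+\sum_j\partial_j(f(w))\,\partial_jw\Big).\tag{3.2}$$

*Proof.* On $\mathbb C^2\times\mathbb R$ put $s=|z|^2/2$ and $\alpha=d\varphi-\eta$. Let $Z$ be the field $\dot z=\bar fz$, $\dot\varphi=2h-2sh_s$. Then $\alpha(Z)=2h$ and

$$Z\lrcorner\,d\alpha=-2\operatorname{Im}(f\langle dz,z\rangle)=-2dh+2h_\varphi\alpha .$$

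Thus $\mathcal L_Z\alpha=2h_\varphi\alpha$, and the flow of $Z$ preserves the condition $(u,\varphi)^*\alpha=0$. This condition implies that $u$ is lagrangian. Formula (3.2) is the product rule. □

**Proposition 3.2.** *For all $t_0\in K$ and $\lambda>0$,*

$$\int_{D_{r_0}(t_0)\cap\{|w|\le\lambda\}}|\nabla u|^2\le C\lambda.\tag{3.3}$$

*Furthermore $w=|w|e^{i\theta}$, where $|\theta|\le\pi/2$ and $\theta\in W^{1,2}(D_{r_0}(t_0))$.*

*Proof.* Since $u$ is lagrangian and conformal for $g$, we have $\langle\partial_ju,\partial_ku\rangle=\frac12|\nabla u|^2(\delta_{jk}+O(|u|))$. Where $\nabla u\neq0$, the two derivatives therefore form a multiple of a nearly unitary basis of $\mathbb C^2$. Hence

$$|\nabla w|^2=\sum_j|\langle\partial_ju,u\rangle|^2=(1+O(|u|))\,s\,|\nabla u|^2.\tag{3.4}$$

For $0<\lambda\le1$ let $\theta_\lambda=\arg(w+\lambda)$. The hamiltonian $h=\theta_\lambda$ has $f=1/(w+\lambda)$. Apply the identity $-\operatorname{Re}b^2=2(\operatorname{Im}b)^2-|b|^2$ to $b=\partial_jw/(w+\lambda)$. Then (3.2) becomes

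$$\nabla u\cdot\nabla X=2|\nabla\theta_\lambda|^2+\frac{(s+\lambda)|\nabla u|^2-|\nabla w|^2}{|w+\lambda|^2}.$$

For the euclidean metric this is (1.1). In general $|u|^2\le2|w+\lambda|$, so the error from (3.4) and the integrand on the right of (3.1) are both at most $C|w+\lambda|^{-1/2}|\nabla u|^2$.

Now use $h=\chi(s)\theta_\lambda$, where $\chi=1$ for $s\le s_0$ and $\chi=0$ for $s\ge2s_0$. For small $s_0$, properness places the support of the variation in a compact set independent of $t_0$. Where $s\ge s_0$, the derivatives of $h$ are bounded independently of $\lambda$ and $\varphi$. Taking all integrals over $\{s\le s_0\}$, we obtain

$$2\int|\nabla\theta_\lambda|^2+I(\lambda)\le C+C\int\frac{|\nabla u|^2}{|w+\lambda|^{1/2}},\qquad I(\lambda)=\int\frac{\lambda|\nabla u|^2}{|w+\lambda|^2}.$$

Put $b=|w+\lambda|$, so that $b\ge\lambda$. Then

$$b^{-1/2}\le2+9\int_\lambda^1\tau^{1/2}|w+\tau|^{-2}\,d\tau .$$

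Indeed, if $b\le1/2$ it suffices to integrate over $[b,2b]$, where $|w+\tau|\le3b$. It follows that

$$2\int|\nabla\theta_\lambda|^2+I(\lambda)\le C+C\int_\lambda^1I(\tau)\,\tau^{-1/2}d\tau .$$

Gronwall's inequality bounds $I$, and hence the whole left side, independently of $\lambda$. The bound on $I$ gives (3.3), which is trivial for $\lambda>1$. Letting $\lambda\to0$ in $\theta_\lambda$ gives $\theta$. □

We have $|\nabla w|^2\le2|w||\nabla u|^2$. Applying (3.3) at the levels $e^jM$, we find for every $M>0$ and integer $k\ge1$ that

$$\int_{D_{r_0}(t_0)\cap\{M<|w|<e^kM\}}\big|\nabla\log|w|\big|^2\le Ck.\tag{3.5}$$

Write $A(r)=A(u,D_r(t_0))$ and $M(r)=\sup_{D_r(t_0)}|w|$.

**Proposition 3.3.** *For $t_0\in K$ and $r<r_0/8$,*

$$0<A(4r)\le CM(r)\le C'A(2r).\tag{3.6}$$

*Proof.* By (2.2) and the Sobolev inequality, $|u|\le CA(2r)^{1/2}$ on $D_r$. Since $|\nabla w|\le|u||\nabla u|$, the same inequalities give $M(r)\le CA(2r)$.

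Take $M>M(r)$ and put $\psi=\min\{k,\log^+(|w|/M)\}$. This function vanishes on $D_r$, and its Dirichlet integral is at most $Ck$. The Poincaré inequality on $D_{8r}$ and the Sobolev inequality on circles give

$$\frac1r\int_{4r}^{8r}\max_{\partial D_R}\psi^2\,dR\le Ck .$$

Fix $k$ so large that $\max\psi<k$ on at least half of these circles. Their union lies in $\{|w|\le e^kM\}$, so it carries energy at most $CM$. One of them therefore has an image of squared length at most $CM$. Now (2.1) gives $A(4r)\le CM$, and we let $M$ decrease to $M(r)$.

These inequalities show that if $u$ is constant near $t_0$, then it is constant on a disc about $t_0$ of locally uniform radius. The set of such points is thus open and closed, and so it is empty. □

For $t\in K$ define, in normalized coordinates at $t$,

$$\rho(t,r)=\big(A(u,D_r(t))/\pi\big)^{1/2},\qquad u_{t,r}(\zeta)=\rho(t,r)^{-1}u(t+r\zeta).$$

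This map is minimizing for the metric with coefficients $g(\rho z)$, for which $\Lambda\le C\rho$. Its potential is $\rho^{-2}w(t+r\zeta)$. Fix $p_1\in(2,p_0)$.

**Proposition 3.4.** *Let $t_k\in K$ and $r_k\to0$. A subsequence of $u_k=u_{t_k,r_k}$ converges in $W^{1,p_1}_{loc}(\mathbb C)$, together with its potentials, to a weakly conformal map $v:\mathbb C\to\mathbb C^2$ which is minimizing for the euclidean metric. The limit has positive area on every disc about $0$, and satisfies (3.3) and (3.5) on all of $\mathbb C$.*

*Proof.* By (2.2) and (3.6), the maps and their potentials are bounded in $W^{1,p_0}_{loc}$. Pass to weak and locally uniform limits. The relation $dw=\langle dv,v\rangle$ persists, so $v$ is lagrangian.

For almost every $R$, Fatou's lemma gives a subsequence for which the curves $u_k|_{\partial D_R}$ have bounded length. Let $v'$ be a competitor for $v$ on $D_R$. Attaching the annuli of Lemma 2.2 makes it a competitor for $u_k$. Hence

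$$E(v,D_R)\le\liminf E(u_k,D_R)\le\limsup A(u_k,D_R)\le A(v',D_R).$$

Thus $v$ is minimizing. The choice $v'=v$ shows that $v$ is weakly conformal and that the convergence is strong in $W^{1,2}(D_R)$. A diagonal argument and interpolation give convergence in $W^{1,p_1}_{loc}$. The last assertions follow from (3.6) and the scale invariance of (3.3). □

When $t_k=t_0$ for all $k$, we call $v$ a *tangent map* at $t_0$.

**Proposition 3.5.** *The potential of a tangent map $v$ is real, so that $w=s=|v|^2/2$. It satisfies $\Delta s=|\nabla v|^2$. The function $\log s$ is subharmonic on $\mathbb C$ and harmonic where $s>0$.*

*Proof.* By Proposition 3.2, the Dirichlet integrals of $\theta(t_0+r_k\zeta)$ tend to zero on bounded sets. A subsequence of these functions converges almost everywhere to a constant $\theta_0\in[-\pi/2,\pi/2]$. The potential of $v$ therefore satisfies $w=e^{i\theta_0}|w|$.

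Some circle $\partial D_R$ contains no zero of $w$. To see this, take a closed radial segment on which $w\neq0$. The functions $\min\{1,k^{-1}\log^+(1/|w|)\}$ equal $1$ at the zeros of $w$ and tend to zero uniformly on the segment. By (3.5) their Dirichlet integrals tend to zero. This would be impossible if every circle through the segment contained a zero.

Let $\chi$ be smooth and nonincreasing, with $\chi(0)=1$ and $\chi=0$ beyond $\frac12\min_{\partial D_R}|w|$. On $D_R$ apply Lemma 3.1 with $h=\chi(\operatorname{Re}(e^{-i\theta_0}w))$. Along $v$ we have $f=ie^{-i\theta_0}\chi'(|w|)$, so the sum in (3.2) is purely imaginary. We obtain

$$\sin\theta_0\int_{D_R}\chi'(|w|)\,|\nabla v|^2=0 .$$

The integral is nonzero because $\chi(|w|)$ is not constant. Hence $\theta_0=0$.

Now $v^*\eta=0$, and this remains true when $v$ is multiplied by a real function. Thus $X=\psi v$ is admissible for every real $\psi\in C_c^\infty(\mathbb C)$, which gives $\Delta s=|\nabla v|^2$. By (3.4), $|\nabla s|^2=s|\nabla v|^2$. Therefore

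$$\Delta\log(s+\lambda)=\lambda(s+\lambda)^{-2}|\nabla v|^2 .$$

Let $\lambda\to0$. □

## 4. Regularity Near a Plane

We measure flatness by two quantities:

$$d(t,r)=\min_T\sup_{D_1}|u_{t,r}-T|,\qquad \varepsilon(t,r)=\min_P\|\pi_P^\perp\nabla u_{t,r}\|_{L^2(D_1)}+\rho(t,r)^{1/2}.$$

Here $T$ ranges over linear isometries $\mathbb R^2\to\mathbb C^2$, $P$ ranges over lagrangian planes, and $\pi_P^\perp$ is the normal projection. The quantity $d$ serves only to keep the multiplicity equal to one, so it need only stay small.

**Lemma 4.1.** *There are $d_0,\varepsilon_0>0$ and $\kappa\in(0,1/8)$ with the following property. If $t\in K$, $r<r_0$, $d(t,r)\le d_0$ and $\varepsilon(t,r)\le\varepsilon_0$, then*

$$d(t,\kappa r)\le d_0,\qquad\varepsilon(t,\kappa r)\le\tfrac12\varepsilon(t,r),\qquad|u_{t,r}(\zeta)|\ge\kappa/8\ \text{ for }\ \kappa/2\le|\zeta|\le1/2 .$$

*Proof.* Consider a sequence with $d(t_k,r_k)\le d_0$ and $\varepsilon_k=\varepsilon(t_k,r_k)\to0$. It suffices to prove the conclusions along a subsequence, for absolute constants $d_0$ and $\kappa$. Every disc has positive area, so $r_k\to0$.

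Rotate the optimal plane to $\mathbb R^2$ and write $u_k=x_k+iy_k$. By Proposition 3.4, a subsequence converges in $W^{1,p_1}(D_1)$ to a weakly conformal map $x$ into $\mathbb R^2$. Every map into $\mathbb R^2$ is lagrangian, so $x$ is harmonic. It lies within $d_0$ of a linear isometry $T$. Fix $d_0$ so that this forces $|dx-T|\le1/2$ on $D_{3/4}$. Then $x$ is a conformal diffeomorphism of $D_{3/4}$ with absolute bounds on its derivatives. It satisfies $|x(\zeta)|\ge|\zeta|/2$, and its image contains the disc $B_{1/4}$. This proves the third conclusion, and also gives

$$\limsup d(t_k,\kappa r_k)\le C\kappa,\qquad\frac\kappa2\le\lim\frac{\rho(t_k,\kappa r_k)}{\rho(t_k,r_k)}\le2\kappa.\tag{4.1}$$

Let $\xi_k$ be $y_k/\varepsilon_k$ minus its mean on $D_1$. We may assume that $\xi_k\to\xi$ weakly in $W^{1,2}$ and strongly in every $L^q$, $q<\infty$. The lagrangian condition gives $\xi_k\cdot dx_k=dF_k$ with $F_k(0)=0$. These forms converge in $L^q$ for some $q>2$. Thus $F_k\to F$ uniformly, and $dF=\xi\cdot dx$. On $D_{3/4}$ we can therefore write

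$$F=\phi(x),\qquad\xi=D\phi(x),\qquad\|D^2\phi\|_{L^2}\le1 .$$

For $a,b\in C_c^\infty(B_{1/4})$, define on $D_{3/4}$

$$Y_k=a(x_k)\xi_k+F_k\,Da(x_k)+Db(x_k).$$

For large $k$ this field has compact support. Since $Y_k\cdot dx_k=d\big(a(x_k)F_k+b(x_k)\big)$, the map $u_k+i\tau Y_k$ is lagrangian for every real $\tau$. Moreover

$$\nabla Y_k=a(x_k)\nabla\xi_k+Z_k,$$

where $Z_k$ converges strongly in $L^2$. Indeed, each of its terms is a uniformly convergent factor times $\nabla x_k$ or $\xi_k\nabla x_k$. Apply (3.1) with $X=iY_k$ and $\Lambda\le C\varepsilon_k^2$, and divide by $\varepsilon_k$. The result is

$$\int\nabla\xi_k\cdot\nabla Y_k\to0.\tag{4.2}$$

First take $a=0$. By conformal invariance, (4.2) gives $\int D^2\phi\cdot D^2b=0$. So $\phi$ is biharmonic, and hence smooth, in $B_{1/4}$.

Next take $a\ge0$ and $b=-a\phi$. Then $Y_k\to0$ weakly in $W^{1,2}$, so $Z_k\to-a(x)\nabla\xi$. Now (4.2) says that $\int a(x)|\nabla\xi_k|^2\to\int a(x)|\nabla\xi|^2$. Consequently $\nabla\xi_k\to\nabla\xi$ strongly in $L^2(D_{1/8})$.

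The planes $y=\varepsilon_kD^2\phi(0)x$ are lagrangian. Interior estimates for $\phi$ give

$$\lim\varepsilon_k^{-1}\big\|\nabla\big(y_k-\varepsilon_kD^2\phi(0)x_k\big)\big\|_{L^2(D_\kappa)}=\big\|\big(D^2\phi(x)-D^2\phi(0)\big)\nabla x\big\|_{L^2(D_\kappa)}\le C\kappa^2 .$$

With (4.1) this yields $\limsup\varepsilon(t_k,\kappa r_k)/\varepsilon_k\le C\kappa+\sqrt{2\kappa}$. The constants here and in (4.1) are absolute, so a small $\kappa$ gives the first two conclusions. □

**Theorem 4.2.** *Suppose that $u_k=u_{t_0,r_k}$ converges to a tangent map $v$ which is a $C^1$ immersion near $\zeta_0$. Then, on a fixed neighborhood of $\zeta_0$, the $u_k$ are smooth immersions for large $k$ and converge smoothly to $v$.*

*Proof.* Take $K$ with $t_0$ in its interior, and let $\varepsilon_1\le\varepsilon_0$ be small. Since $v$ is conformal and lagrangian, we can fix $b>0$ with the following property. For large $k$, with $t_*=t_0+r_k\zeta_0$ and $r_*=br_k$,

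$$d(t,r_*)\le d_0,\qquad\varepsilon(t,r_*)\le\varepsilon_1\qquad\text{for all }t\in D_{r_*}(t_*).$$

It suffices to bound all derivatives of $f=u_{t_*,r_*}$ on a fixed disc about $0$, independently of $k$.

For $\zeta\in D_1$ put $\rho_j(\zeta)=\|\nabla f\|_{L^2(D_{\kappa^j}(\zeta))}$. By (3.6), $\rho_j(\zeta)\ge c^{j+1}$. Iterating Lemma 4.1 gives lagrangian planes $P_j(\zeta)$ such that

$$\|\pi^\perp_{P_j(\zeta)}\nabla f\|_{L^2(D_{\kappa^j}(\zeta))}\le C2^{-j}\varepsilon_1\rho_j(\zeta),\tag{4.3}$$

$$|f(\zeta')-f(\zeta)|\ge c\rho_j(\zeta)\qquad\text{if }\ \kappa^{j+1}/2\le|\zeta'-\zeta|\le\kappa^j/2.\tag{4.4}$$

By conformality, $|P-P'||\nabla f|\le C(|\pi_P^\perp\nabla f|+|\pi_{P'}^\perp\nabla f|)$ for any two planes. Thus (4.3) and (3.6) give

$$|P_j(\zeta)-P_{j+1}(\zeta')|\le C2^{-j}\varepsilon_1\qquad\text{if }\ |\zeta-\zeta'|\le\kappa^j/2 .$$

In particular $P_j(\zeta)$ converges to a plane $P(\zeta)$. Next interpolate between (4.3) and (2.2), and apply the Sobolev inequality in $W^{1,p_1}$. For some $\alpha\in(0,1)$, the oscillation of $\pi^\perp_{P_j(\zeta)}f$ on $D_{\kappa^j}(\zeta)$ is at most $C(2^{-j}\varepsilon_1)^\alpha\rho_j(\zeta)$.

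For distinct $\zeta,\zeta'\in D_{1/4}$ choose $j$ as in (4.4). The chord $f(\zeta')-f(\zeta)$ is nonzero. Its angle with $P(\zeta)$ and the distance $|P(\zeta)-P(\zeta')|$ are both at most

$$C(2^{-j}\varepsilon_1)^\alpha\le C\varepsilon_1^\alpha\,|f(\zeta')-f(\zeta)|^{\alpha'}$$

for some $\alpha'\in(0,1)$.

Rotate $P(0)$ to $\mathbb R^2$ and write $f=x+iy$. For small $\varepsilon_1$ the map $x$ is injective on $D_{1/4}$. By invariance of domain and (4.4), its image is open and contains a disc $B$ of fixed radius about $0$. The estimate on chords shows that $f(D_{1/4})$ is a $C^{1,\alpha'}$ graph with tangent planes $P(\zeta)$. These planes are lagrangian, so over $B$ the graph is $y=D\phi(x)$, with $\|D^2\phi\|_{C^{0,\alpha'}}\le C\varepsilon_1^\alpha$.

The area formula holds for $W^{1,p_0}$ maps. Comparison with $f+i\tau D\psi(x)$, $\psi\in C_c^\infty(B)$, therefore shows that $\phi$ is critical for the area $\int\Phi(x,D\phi,D^2\phi)\,dx$ of its gradient graph. The integrand is smoothly close to $\det(I+(D^2\phi)^2)^{1/2}$, which is uniformly convex for small $D^2\phi$. Difference quotients of $\phi$ thus solve a linear elliptic equation of fourth order, in divergence form with Hölder coefficients. The Schauder estimates [Mo, Chapter 6] and induction bound all derivatives of $\phi$ in the interior.

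Finally, every map into this graph is lagrangian. So $x$ is harmonic near $0$ for the induced metric on $B$, that is, $\Delta x=-\Gamma(x)(\nabla x,\nabla x)$. Since $\nabla x$ is bounded in $L^{p_0}$ with $p_0>2$, repeated use of the linear $L^q$ and Schauder estimates bounds all derivatives of $x$. □

## 5. Existence

Let $\mathcal L$ be the group of classes in $H_2(N;\mathbb Z)$ on which $\omega$ vanishes. Embed $N$ isometrically in a euclidean space. We use four standard facts about a closed connected oriented surface $\Sigma$.

**(a)** There is $\epsilon_N>0$ with the following property. If $u\in W^{1,2}(\Sigma,N)$ has energy less than $\epsilon_N$ on every disc of a small radius $r$, then its mollifications at scales at most $r$ can be projected to $N$. The projected maps are homotopic and converge to $u$ in $W^{1,2}$ [ScU]. Their homology class $[u]$ is that of the integral cycle defined by $u$ [FF], so it is additive under cutting and pasting.

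**(b)** Integrals of nonnegative continuous integrands which are quasiconvex in the gradient and have quadratic growth are weakly lower semicontinuous on $W^{1,2}$ [AF]. Applied to the polyconvex integrand $|u^*\omega|$, this shows that weak limits of lagrangian maps are lagrangian.

**(c)** Suppose that a sequence of conformal structures on $\Sigma$ has a uniform bound on the moduli of essential embedded annuli. Then a subsequence converges smoothly after pullback by orientation preserving diffeomorphisms. In genus at least two this follows from the collar lemma and Mumford's theorem [Mu]. In lower genus it follows from uniformization.

**(d)** A nonzero finite measure on $S^2$ without atoms can be moved by a Möbius transformation to have center of mass zero [H].

**Lemma 5.1.** *A continuous map $f:\Sigma\to N$ with $[f]\in\mathcal L$ is homotopic to a continuous lagrangian $W^{1,2}$ map.*

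*Proof.* We may assume that $f$ is smooth. Write $f^*\omega=d\gamma$, and triangulate $\Sigma$ with mesh $\epsilon$. Into the image of each oriented edge $e$ insert a loop of length $O(\sqrt\epsilon)$ which encloses symplectic area $-\int_e\gamma$. The new image of the boundary of a triangle $T$ lies in a Darboux ball, and encloses symplectic area $\int_Tf^*\omega-\int_{\partial T}\gamma=0$. Fill it by Lemma 2.1. The resulting map is uniformly $O(\sqrt\epsilon)$ close to $f$. □

Let $G$ be a proper subgroup of $\mathcal L$. Choose $\Sigma$ of least genus among the closed connected oriented surfaces which admit a continuous map to $N$ with class in $\mathcal L\setminus G$. Let $\mathcal C$ be the set of lagrangian maps $u\in W^{1,2}(\Sigma,N)$ with $[u]\notin G$. It is nonempty by Lemma 5.1. Put $\mathcal A=\inf_{\mathcal C}A$.

**Theorem 5.2.** *The infimum $\mathcal A$ is attained by a continuous map $\ell$ which is weakly conformal for a smooth conformal structure on $\Sigma$. Every point of $\ell(\Sigma)$ lies in a Darboux ball $O$ such that $\ell:\ell^{-1}(O)\to O$ is a proper minimizer.*

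Fix finitely many Darboux balls $B_i$, each relatively compact in a larger one, whose concentric halves cover $N$. The proof depends on the following lemma.

**Lemma 5.3.** *There is $\delta>0$ with the following property. Let $u\in\mathcal C$ with $A(u)\le\mathcal A+1$. Let $c$ be a smooth simple closed curve on which $u$ has a $W^{1,2}$ trace with image in some $B_i$. Then $c$ separates $\Sigma$.*

*If the period of $u|_c$ is less than $\delta$ in absolute value, then it is zero. In that case $c$ bounds a disc $D$ such that replacing $u|_D$ by any $W^{1,2}$ map into $B_i$ with the same trace gives a class outside $G$.*

*Proof.* Cut along $c$, and cap both sides by the cone over $u|_c$ in $B_i$. If $c$ did not separate, we would obtain the class $[u]$ from a connected surface of smaller genus. So we obtain two surfaces, whose classes satisfy $\alpha_1+\alpha_2=[u]$. These classes do not depend on the cap, and the period is $\pm2\omega(\alpha_1)$.

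Represent a basis of $H^2(N;\mathbb R)$ by closed forms which vanish on $B_i$. Their values on $\alpha_1$ are bounded by $CA(u)$. Modulo torsion, $\alpha_1$ therefore lies in a fixed finite set, and the period has only finitely many possible values. This gives $\delta$.

If the period vanishes, both classes lie in $\mathcal L$, and one of them lies outside $G$. The corresponding surface has the full genus of $\Sigma$, so the other side of $c$ is a disc. □

Suppose that $u|_c$ has length $L\le L_0$, where $L_0$ is small. Its period is $O(L^2)$, so the lemma applies. Replacing $u|_D$ by the filling of Lemma 2.1 gives another element of $\mathcal C$. Hence $c$ bounds a disc $D$ with

$$A(u,D)\le A(u)-\mathcal A+CL^2.\tag{5.1}$$

*Proof of Theorem 5.2.* We first replace area by energy. Fix a smooth metric $h$ on $\Sigma$. For $u\in\mathcal C$ set $h_\epsilon=u^*g+\epsilon(1+|du|_h^2)h$. The energy of $u$ with respect to $h_\epsilon$ is at most the area of $h_\epsilon$, which tends to $A(u)$ as $\epsilon\to0$. The conformally equivalent metric $h_\epsilon/(1+|du|_h^2)$ lies between $\epsilon h$ and $(1+\epsilon)h$. Approximate it almost everywhere by smooth metrics with comparable bounds, and use dominated convergence. In this way we find $u_k\in\mathcal C$ and smooth conformal structures for which $E(u_k)\to\mathcal A$.

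An annulus conformal to $S^1\times[0,T]$ contains a circle whose image under $u_k$ has squared length at most $C/T$. For large $T$ this circle bounds a disc. By (c) we may assume that the conformal structures converge, and then replace them by their limit. If $\Sigma=S^2$, we also balance the energy measures by (d).

Pass to a subsequence such that $u_k$ converges weakly to a map $\ell$, and the energy measures converge to a measure $\mu$ of mass $\mathcal A$. The area measures have the same limit, since $E(u_k)-A(u_k)\to0$.

We claim that $\mu$ has no atoms. Suppose that $\mu(\{x\})>0$. For small $r$, the annulus about $x$ with radii $r^2$ and $r$ contains circles whose images under $u_k$ have $L^2\le C/|\log r|$. By (5.1) they bound discs whose areas are at most $C/|\log r|+o(1)$. However, the areas inside the circles have lower limit at least $\mu(\{x\})$. The outside is a disc only when $\Sigma=S^2$. In that case balancing gives $\mu(\{x\})\le\mathcal A/2$, so the areas outside have lower limit at least $\mathcal A/4$ for small $r$. This is a contradiction.

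It follows that (a) applies with a single radius $r$ to $\ell$ and to all $u_k$ with $k$ large. The mollifications at that scale converge uniformly, so $[\ell]=[u_k]$ for large $k$. By (b), $\ell\in\mathcal C$. Thus

$$\mathcal A\le A(\ell)\le E(\ell)\le\mathcal A,$$

and $\ell$ is a weakly conformal minimizer. It is nonconstant because $[\ell]\ne0$. A small disc carries less area than its complement, so (5.1) gives (2.1) for $\ell$. By Proposition 2.3, $\ell$ is continuous.

It remains to prove exactness. Center one of the Darboux charts at a given point of $\ell(\Sigma)$, and let $O=\{|z|<\epsilon\}$. The group $H_1(\ell^{-1}(O))$ is generated by smooth simple closed curves $c$. After a small displacement, $\ell$ is of class $W^{1,2}$ on such a curve. By Lemma 5.3 the curve bounds a subsurface $\Sigma'$ of $\Sigma$.

Let $\chi$ equal $1$ on $O$ and vanish for $|z|\ge2\epsilon$, with $|d\chi|\le C/\epsilon$. Since $|\eta|\le|z|$ and $\ell^*\omega=0$,

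$$\Big|\int_c\ell^*\eta\Big|=\Big|\int_{\Sigma'}\ell^*(d\chi\wedge\eta)\Big|\le C\,A\big(\ell,\{\epsilon\le|\ell|\le2\epsilon\}\big).$$

The right side does not depend on $c$, and tends to zero with $\epsilon$. Once it is less than $\delta$, all these periods vanish by Lemma 5.3. So $\ell^*\eta$ is exact on $\ell^{-1}(O)$.

The restriction of $\ell$ to $\ell^{-1}(O)$ is proper. It is nonconstant on each component, since $\Sigma$ is connected and $\ell$ is nonconstant. It is minimizing, since a change inside the ball $O$ does not affect the homology class. □

## 6. Minimizing Lagrangian Cones

We return to a proper minimizer $u$ and determine its tangent maps. For positive integers $p$ and $q$, not necessarily coprime, put

$$v_{p,q}(re^{i\vartheta})=r^{\sqrt{pq}}\big(\sqrt q\,e^{ip\vartheta},\ \sqrt p\,e^{-iq\vartheta}\big).$$

A map has *type* $(p,q)$ if it is a positive multiple of $v_{p,q}$ followed by a unitary transformation. Its lagrangian angle, defined in the Appendix, is $(p-q)\vartheta$ plus a constant.

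**Proposition 6.1.** *If a tangent map satisfies $|v(\zeta)|=c|\zeta|^a$ with $a>0$, then it has type $(p,q)$ for some $p,q$ with $pq=a^2$.*

*Proof.* Expand $v$ in the hermitian orthogonal basis $\partial_1v,\partial_2v$. By Proposition 3.5,

$$v=\frac2{\Delta s}\sum_j\partial_js\,\partial_jv=\frac ra\,\partial_rv .$$

Thus $v=cr^a\gamma(\vartheta)$, where $|\gamma|=1$, $|\gamma'|=a$ and $\langle\gamma',\gamma\rangle=0$. In particular $v$ is itself a proper minimizer.

We show that $v$ is smooth away from $0$. Let $\tilde v$ be a tangent map of $v$ at a nonzero point, which we may take on the positive real axis. Near that point $v$ is Lipschitz and $\partial_rv$ is continuous. Hence

$$\tilde v=\zeta_1e+f(\zeta_2),\qquad|e|=|f'|=1,\qquad\langle f,e\rangle=0,\qquad f(0)=0 .$$

Proposition 3.5 gives $(|f|^2)''=2$, so $|f|=|\zeta_2|$. A unit speed curve with this property is straight on each half line. Let $b$ be the jump of $f'$ at $0$.

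Take a compactly supported cutoff $\chi\ge0$ with $\chi(0)=1$. The hamiltonian $h(z)=\chi(|z|^2)\,ib\cdot z$ has vector field $X=i\nabla h$, which equals $-\chi b$ on the line $\mathbb Re$. Since $\tilde v$ is proper, this variation is admissible, and

$$0=\int\nabla\tilde v\cdot\nabla X=|b|^2\int_{\mathbb R}\chi(\zeta_1^2)\,d\zeta_1 .$$

So $b=0$ and $\tilde v$ is linear. By Theorem 4.2, $v$ is a smooth immersion away from $0$.

By (A.1) and (A.2) the lagrangian angle of $v$ is harmonic. It is independent of $r$, so it equals $m\vartheta$ plus a constant. Equation (A.3) becomes

$$\gamma''+a^2\gamma=im\gamma'.$$

Therefore $\gamma=b_1e^{ip\vartheta}+b_2e^{-iq\vartheta}$, where $p,q>0$, $p-q=m$ and $pq=a^2$. Both coefficients are nonzero, because $\gamma$ and $\gamma'$ are independent over $\mathbb C$. Periodicity then makes $p$ and $q$ integers. Finally, $|\gamma|=1$ gives $\langle b_1,b_2\rangle=0$, and $\langle\gamma',\gamma\rangle=0$ gives $p|b_1|^2=q|b_2|^2$. □

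**Proposition 6.2.** *If $v=v_{p,q}$ is minimizing, then $|p-q|\le1$.*

*Proof.* Suppose that $m=p-q\ge2$. The case $m\le-2$ follows by reflecting the domain and exchanging the components. With $\tau=\log r$, we have $v_{\tau\tau}+v_{\vartheta\vartheta}=imv_\vartheta$. This is the Euler–Lagrange equation of the quadratic form

$$Q(X)=\int\big(|X_\tau|^2+|X_\vartheta|^2-m\,\omega(X,X_\vartheta)\big)\,d\tau\,d\vartheta .$$

Let $\tilde v$ be a smooth lagrangian map which agrees with $v$ outside a finite cylinder. By Stokes' theorem its period $\int\omega(\tilde v,\tilde v_\vartheta)\,d\vartheta$ vanishes on each circle. On that cylinder we therefore have $Q(\tilde v)=2E(\tilde v)$, and

$$0\le2E(\tilde v)-2E(v)=Q(\tilde v)-Q(v)=Q(\tilde v-v).$$

By Lemma A.1 it follows that $Q(X)\ge0$ whenever $\omega(X,dv)=dh$ with $X$ and $h$ smooth and compactly supported.

Consider

$$X=\Big(\frac{m-1}{\sqrt q}\,e^{i\vartheta},\ -\frac1{\sqrt p}\,e^{i(m-1)\vartheta}\Big),\qquad h=m\,e^{\sqrt{pq}\,\tau}\sin(p-1)\vartheta .$$

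Substitution gives $\omega(X,dv)=dh$. For the $d\vartheta$ component one uses $p(m-1)+q=m(p-1)$. A mode $e^{ik\vartheta}$ contributes $k(k-m)$ to the integrand of $Q$, and this equals $-(m-1)$ for both $k=1$ and $k=m-1$. So the integrand for $X$ is the negative constant $-(m-1)|X|^2$.

To cut off, put $Y=-iv_\tau/|v_\tau|^2$. Then $\omega(Y,dv)=d\tau$, and $hY$ is independent of $\tau$. Let $\chi(\tau)$ equal $1$ on $[0,T]$ and fall to zero by fixed profiles on the two adjacent unit intervals. The field $X_T=\chi X+\chi'hY$ satisfies $\omega(X_T,dv)=d(\chi h)$, and

$$Q(X_T)=-2\pi(m-1)|X|^2\,T+O(1).$$

This is negative for large $T$, a contradiction. □

**Proposition 6.3.** *At each point $t_0$, the function $n(r)=\log_4\big(M(2r)/M(r)\big)$ has a limit $a$ as $r\to0$. Every tangent map at $t_0$ has a type $(p,q)$ with $pq=a^2$ and $|p-q|\le1$.*

*Proof.* The function $n$ is continuous, and it is bounded by (3.6). If $v$ is the tangent map along $r_k$, then $n(r_kr)$ converges locally uniformly on $(0,\infty)$ to the corresponding function $n_v(r)$. By Proposition 3.5 and the three circle theorem, $\log M_v$ is convex in $\log r$. Hence $n_v$ is nondecreasing.

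We first show that if $n_v=a$ on $[1,\infty)$, then $v$ has a type $(p,q)$ with $pq=a^2$. In this case $\log M_v$ is affine in $\log r$ for $r\ge1$, with slope $2a$. The subharmonic function $\log s-2a\log|\zeta|$ has the same maximum on every circle of radius greater than $1$, so it is constant for $|\zeta|\ge1$. Since $\log s$ is real analytic wherever $s>0$, the identity $s=c|\zeta|^{2a}$ continues inward across every circle of positive radius. As $s(0)=0$, we have $a>0$, and Proposition 6.1 applies.

Suppose now that $n$ has no limit. Choose numbers with

$$\liminf n<b<a<\limsup n,\qquad a^2\notin\mathbb Z .$$

Take $R_k\to0$ with $n(R_k)<b$, and let $r_k$ be the largest radius below $R_k$ at which $n=a$. Then $n\le a$ on $[r_k,R_k]$. A tangent map along a subsequence of $r_k$ has $n_v(1)=a$, so $n_v\ge a$ on $[1,\infty)$. Since $n(R_k)<b$, this forces $R_k/r_k\to\infty$. But then $n_v=a$ on $[1,\infty)$, and $a^2$ is an integer. This is a contradiction.

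Thus $n$ has a limit $a$, and $n_v\equiv a$ for every tangent map. The second paragraph and Proposition 6.2 finish the proof. □

## 7. Main Results

Suppose that a lagrangian map is continuous on a disc and is a smooth immersion away from the center. Its *local Maslov index* at the center is the degree of $e^{i\beta}$ on a small circle, where $\beta$ is the lagrangian angle.

**Theorem 7.1.** *Let $u$ be a proper minimizer and $t_0\in V$. Then $u$ is $C^1$ near $t_0$, and is a smooth immersion in a punctured neighborhood. Its Maslov index $m$ at $t_0$ is $0$, $1$ or $-1$, and all its tangent maps there have one type $(p,q)$, with $p-q=m$. If $m=0$, then $u$, $\beta$ and $\sigma_H=H\lrcorner\,\omega$ are smooth at $t_0$, which is either an immersed point or a branch point.*

*Proof.* Take $t_0=0$. By Proposition 6.3 and Theorem 4.2, every sequence $r_k\to0$ has a subsequence along which $u_{0,r_k}$ converges, smoothly near the unit circle, to a map of some type $(p,q)$. Hence $u$ is a smooth immersion in a punctured disc, and $m=p-q$. Together with $pq=a^2$, this determines $(p,q)$. The same convergence gives

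$$|\nabla u(t)|\le C\rho(0,|t|)/|t|,\qquad|d\beta-m\,d\vartheta|=o(1/|t|).\tag{7.1}$$

If $a=1$, the tangent maps are linear, and Theorem 4.2 shows that $u$ is a smooth immersion at $0$. If $a>1$, then $M(2r)/M(r)\to4^a>4$, so $\rho(0,r)^2\le CM(r)=o(r^2)$. By (7.1), $u$ is $C^1$ with $du(0)=0$.

Let $m=0$. Then $\beta$ is single valued, and it belongs to $W^{1,1}$ by (7.1). By (A.1) we have $\sigma_H=o(1/|t|)$, so $d*\sigma_H=0$ holds weakly across the origin. Equations (A.1)–(A.3) take the form

$$\Delta\beta=\operatorname{div}F_1(u,e^{i\beta},\nabla u),\qquad\Delta u=F_2(u,e^{i\beta},\nabla u,\nabla\beta),$$

where $F_1,F_2$ are smooth and $F_2$ is affine in $\nabla\beta$. Since $\nabla u$ is bounded, the first equation puts $\nabla\beta$ in every Lebesgue space of finite exponent. The second then gives $u\in C^{1,\alpha}$. Alternate use of the Schauder estimates in the two equations shows that $\beta$ and $u$ are smooth. So is $\sigma_H$, by (A.1).

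By (3.6), $u$ vanishes to finite order at $0$. Its leading Taylor polynomial is a multiple of a tangent map. In suitable normalized coordinates we therefore have $u(t)=c\,(t^p,\bar t^{\,p})+O(|t|^{p+1})$. For $p>1$ this is a branch point of order $p-1$. □

**Theorem 7.2.** *Let $(N,\omega,J)$ be a closed connected symplectic 4-manifold with compatible metric $g$. Its lagrangian homology equals $\mathcal L$, and is generated by the classes of finitely many maps $\ell:\Sigma\to N$ of closed Riemann surfaces, each with the following properties.*

1. *The map $\ell$ is lagrangian, weakly conformal and $C^1$, and in particular Lipschitz. It is a smooth branched immersion outside a finite set $S$.*
2. *Each $x\in S$ has Maslov index $m_x=\pm1$, and the tangent maps at $x$ have a type $(p,q)$ with $p-q=m_x$. Moreover $\sum_{x\in S}m_x=c_1(N)([\ell])$.*
3. *The map $\ell$ has least area among the lagrangian $W^{1,2}$ maps $\Sigma\to N$ in its homology class. If $\Sigma$ has positive genus, it also has least area among those with the same action on $\pi_1$ up to conjugacy.*
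4. *On $\Sigma\setminus S$ the form $\sigma_H=H\lrcorner\,\omega$ satisfies the elliptic system*
$$d\sigma_H=\ell^*\mathrm{Ric}+d*\tau,\qquad d*\sigma_H=0 .$$
*Here $\mathrm{Ric}$ and the torsion form $\tau$ are defined in the Appendix, and $\tau=0$ if $N$ is Kähler.*

*Proof.* Begin with $G=0$. As long as $G\neq\mathcal L$, apply Theorem 5.2 and adjoin $[\ell]$ to $G$. The process ends, because $\mathcal L$ is a finitely generated abelian group.

Theorem 7.1 applies at every point of $\Sigma$. Let $S$ be the set of points of nonzero index. Compactness gives (1) and the first part of (2), and Proposition A.2 gives (4). Every lagrangian cycle has its class in $\mathcal L$, and $\mathcal L$ is now generated by $C^1$ lagrangian maps. So $\mathcal L$ is the lagrangian homology.

An oriented orthonormal tangent frame defines a unit section $e_1\wedge e_2$ of $\ell^*\Lambda^2_{\mathbb C}TN$ away from finitely many points. Its degree is $m_x$ at $x\in S$ and zero at a branch point. The sum of these degrees is the Chern number of the bundle. This completes (2).

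The first part of (3) follows from the definition of $\mathcal C$. Two maps with the same action on $\pi_1$ can be homotoped to agree on the 1-skeleton of $\Sigma$, so their classes differ by a spherical class. If both maps are lagrangian, that class lies in $\mathcal L$. If the least genus is positive, it must lie in $G$. Hence every such competitor belongs to $\mathcal C$. □

**Remark.** In [SW, Theorem 8.1] the Chern number is said to be twice the sum of the indices. That formula refers to the index of [SW, Proposition 2.2], which is half the degree of $e^{i\beta}$, whereas the values $\pm1$ refer to the degree itself. With indices $\pm1$ the factor two cannot be present. For example, blow up $\mathbb{CP}^2$ at one point so that a line $L$ has twice the area of the exceptional curve $E$. Then $L-2E$ is a lagrangian class with $c_1=1$.

## Appendix A. The Equations of a Lagrangian Immersion

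Let $\ell$ be a smooth conformal lagrangian immersion of a Riemann surface into a symplectic 4-manifold with compatible metric.

**Lemma A.1.** *Let $X$ be a field along $\ell$ with $\omega(X,d\ell)=dh$, where $X$ and $h$ are smooth and compactly supported. Then $X$ is the velocity of a smooth, compactly supported lagrangian deformation.*

*Proof.* Pull back $\omega$ by the exponential map to a neighborhood of the zero section of the normal bundle. Extend $h$ there with compact support, and define $X'$ by $X'\lrcorner\,\omega=dh$. Along the surface, $X-X'$ is $\omega$-orthogonal to the tangent plane, and is therefore tangent. Compose the flow of $X'$ with the flow of $X-X'$ on the domain. □

Let $\nabla$ be the Levi-Civita connection. The connection $\nabla'=\nabla-\frac12J(\nabla J)$ preserves $g$ and $J$. Choose a local unit section $\Xi$ of $\Lambda^2_{\mathbb C}TN$, and write $\nabla'\Xi=i\,a_\Xi\otimes\Xi$. The form $\mathrm{Ric}=-da_\Xi$ is globally defined, and is the usual Ricci form in the Kähler case.

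For an oriented orthonormal tangent frame $e_1,e_2$, define the *lagrangian angle* $\beta$ and the *torsion form* $\tau$ by

$$e_1\wedge e_2=e^{i\beta}\,\Xi,\qquad\tau(X)=(\nabla_X\omega)(e_2,e_1).$$

Since $\nabla_XJ$ anticommutes with $J$, the form $\nabla_X\omega$ has type $(2,0)+(0,2)$. Thus $\tau=\operatorname{Re}(e^{i\beta}\ell^*\xi)$ for a smooth complex 1-form $\xi$ on the domain of $\Xi$. Let $H$ be the trace of the second fundamental form, and put $\sigma_H(X)=g(JH,X)$.

**Proposition A.2.** *We have*

$$\sigma_H=-d\beta-\ell^*a_\Xi+*\tau.\tag{A.1}$$

*If $\ell$ is minimizing, then*

$$d\sigma_H=\ell^*\mathrm{Ric}+d*\tau,\qquad d*\sigma_H=0.\tag{A.2}$$

*In conformal coordinates, with $\Gamma$ the Christoffel symbols of $g$,*

$$\Delta\ell+\Gamma(\ell)(\nabla\ell,\nabla\ell)=-\sum_j\sigma_H(\partial_j)\,J\partial_j\ell.\tag{A.3}$$

*Proof.* Differentiate $e_1\wedge e_2$ with $\nabla'$. Since $\nabla_XJ$ is skew and the second fundamental form is symmetric,

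$$(d\beta+\ell^*a_\Xi)(X)=\sum_jg(\nabla_Xe_j,Je_j)=\sum_jg(\nabla_{e_j}X,Je_j)=-g(X,JH)-\sum_j(\nabla_{e_j}\omega)(e_j,X).$$

Evaluation on $e_1$ and $e_2$ shows that the last sum equals $-(*\tau)(X)$. This proves (A.1), whose exterior derivative is the first equation of (A.2).

For $h$ of compact support, apply Lemma A.1 to $X=-J\nabla h$. The first variation of area gives $0=\int g(H,X)=\int g(\sigma_H,dh)$, which is the second equation.

Finally, the left side of (A.3) equals $|\partial_1\ell|_g^2H$ by conformality, and $H=-\sum_j\sigma_H(e_j)Je_j$. □
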